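\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb,enumitem}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{conj}[lemma]{Conjecture}
\newtheorem{defn}[lemma]{Definition}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\one}{\mathbf{1}}

\title{Rota's basis conjecture for spanning trees\\ with low degrees and multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study decompositions of edge-coloured multigraphs into rainbow spanning trees. For graphs, Rota's basis conjecture says that, if $n$ spanning trees on $n+1$ vertices are given $n$ different colours, then their union decomposes into $n$ rainbow spanning trees. This is known when $n$ is very close to a prime, and K\"uhn recently proved it for random and pseudorandom families of trees. We prove it, for all large $n$, for every family in which the degrees of the trees and the multiplicities of the edges are at most $n^{1/1000}$. No expansion or pseudorandomness is assumed.
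\end{abstract}

\section{Introduction}\label{intro}
A subgraph of an edge-coloured multigraph is \emph{rainbow} if no two of its edges share a colour. When can all of the edges be divided into rainbow spanning trees? Brualdi and Hollingsworth~\cite{BH} conjectured that this is possible for every $1$-factorisation of $K_n$ with $n>4$. Balogh, Liu and Montgomery~\cite{BLM} and Pokrovskiy and Sudakov~\cite{PS} found linearly many disjoint rainbow spanning trees in any properly coloured $K_n$, and Montgomery, Pokrovskiy and Sudakov~\cite{MPS} found an approximate decomposition. Glock, K\"uhn, Montgomery and Osthus~\cite{GKMO} then proved the conjecture for large $n$. They drew attention to the following problem, in which the host graph is no longer complete. It is the graphic case of Rota's basis conjecture from 1989 (see~\cite{HR}).

\begin{conj}\label{conj}
Let $B_1,\ldots,B_n$ be spanning trees on a common set of $n+1$ vertices, and give the edges of $B_c$ colour $c$. Then, their union, with multiple edges retained, decomposes into $n$ rainbow spanning trees.
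\end{conj}

Approximate versions are known for all matroids. Following Buci\'c, Kwan, Pokrovskiy and Sudakov~\cite{BKPS} and Pokrovskiy~\cite{Pok}, Montgomery and Sauermann~\cite{MS} found $(1-o(1))n$ disjoint rainbow bases. Exact results are much scarcer. Through its link with the Alon--Tarsi conjecture~\cite{HR,Onn}, Conjecture~\ref{conj} holds when $n=p\pm1$ for an odd prime $p$, by work of Drisko~\cite{Dri} and Glynn~\cite{Gly}. Ercan~\cite{Erc} recently added $n=p$, $n=p+2$ and $n\le 121$. For general $n$, a theorem of Wild~\cite{Wild} covers unions with no $K_4$-minor. Very recently, answering a question of Sauermann~\cite{Sau}, M.~K\"uhn~\cite{Kuhn} proved the conjecture with high probability for uniformly random trees, and for families satisfying certain pseudorandomness conditions. Here, we show that local sparseness alone is enough.

\begin{theorem}\label{main}
The following holds for all sufficiently large $n$. Let $B_1,\ldots,B_n$ be spanning trees on a common set of $n+1$ vertices, with the edges of $B_c$ coloured $c$. Suppose that each tree has maximum degree at most $n^{1/1000}$, and that no two vertices are adjacent in more than $n^{1/1000}$ of the trees. Then, the union of the trees decomposes into $n$ rainbow spanning trees.
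\end{theorem}

For uniformly random trees, the degrees and multiplicities are $O(\log n)$ with high probability, so we also obtain a short new proof of the main theorem of~\cite{Kuhn}. Unlike a random family, however, a family in Theorem~\ref{main} may have many bottlenecks. For example, there may be many vertex sets $S$ spanning exactly, or almost exactly, $n(|S|-1)$ edges. Then all, or almost all, of the rainbow trees must be connected on each such set. To our knowledge, Theorem~\ref{main} is new even for Hamilton paths with bounded multiplicities. It does not settle Conjecture~\ref{conj} in full, as our proof needs both of the bounds in its statement. We have not optimised the exponent.

The proof first deals with the bottlenecks using very few edges, and only then looks at the other edges. We rearrange the trees so that almost every edge ends in a leaf (Lemma~\ref{lem-leaves}). Using these edges, we shrink the trees to very small ones, which a determinant identity allows us to make rainbow (Lemma~\ref{lem-skeleton}). We then attach all the other vertices (Lemma~\ref{lem-complete}). The plan of rooting the trees, and extending smaller trees by edges pointing towards the root, is also used in~\cite{Kuhn}. There, the extension comes from a general theorem on triangle decompositions, whereas we reduce it to K\H{o}nig's edge-colouring theorem.

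\medskip

\noindent\textbf{Organisation:} Section~\ref{sec-pre} contains our tools and three main lemmas, from which Theorem~\ref{main} follows. Sections~\ref{sec-leaves},~\ref{sec-skeleton} and~\ref{sec-complete} each prove one of these lemmas.

\section{Preliminaries}\label{sec-pre}

\noindent\textbf{Notation.} Throughout, $n$ is large, $B_1,\ldots,B_n$ are as in Theorem~\ref{main}, $V$ is their vertex set, $G$ is their union as a coloured multigraph, and $D=\lfloor n^{1/1000}\rfloor$. Thus, at most $D$ edges join any two vertices, and at most $D$ edges of any one colour meet any vertex. Fix a root $\rho\in V$. An \emph{arc} $uv$ is an edge of $G$ directed from its \emph{tail} $u$ to its \emph{head} $v$. An arc of colour $c$ is \emph{natural} if it points towards $\rho$ in $B_c$. Each vertex other than $\rho$ is the tail of exactly one natural arc of each colour. All implicit constants are absolute, and all $o(1)$ terms are uniform.

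\medskip

Our algebraic tool is the following result of Glynn~\cite{Gly98,Gly}.

\begin{theorem}\label{glynn}
Let $p$ be a prime, and let $(a_{ij})$ be a $k\times k$ matrix of non-negative integers whose rows and columns all sum to $p-1$. Then, the coefficient of $\prod_{i,j}z_{ij}^{a_{ij}}$ in $\det(z_{ij})^{p-1}$ is not divisible by $p$.\hfill\qed
\end{theorem}

We also use the following standard results.
\begin{itemize}
\item (K\H{o}nig) A regular bipartite multigraph decomposes into perfect matchings.
\item (Hall) A bipartite graph with two sides of size $k$ has a perfect matching if the minimum degrees of its two sides sum to at least $k$.
\item (Hajnal--Szemer\'edi~\cite{HS}) The vertices of a graph with maximum degree less than $k$ can be partitioned into $k$ independent sets whose sizes differ by at most $1$.
\item (McDiarmid~\cite{McD}) If $Y$ is a function of $k$ independent random variables, each of which can change $Y$ by at most $C$, then $|Y-\mathbb{E}Y|\le C\sqrt{k}\log n$ with probability at least $1-2e^{-2\log^2n}$.
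\end{itemize}

To describe partial solutions, we make two definitions.

\begin{defn}
A \emph{skeleton} consists of edge-disjoint trees $P_1,\ldots,P_n$ in $G$, each containing $\rho$, together with an orientation of all the other edges of $G$, which are called \emph{free arcs}. We require that the number of free arcs with tail $v$ equals the number of trees not containing $v$, for each $v\in V$.
\end{defn}

\begin{defn}
A skeleton is \emph{good} if the following hold.
\begin{enumerate}[label=\emph{(G\arabic*)}]
\item Each $P_j$ is rainbow and has at most $D^6$ vertices.
\item Each colour appears in at most $n/D^2$ of the trees. Each vertex lies either in all of the trees or in at most $n/D^2$ of them.
\item All but at most $n^2/D^4$ edges of $G$ are natural free arcs.
\item There are sets $X_j\subseteq V(P_j)$ of size $D^2$, with no vertex in more than $2D^{18}$ of them, such that, for each $j$, all but at most $n/D^2$ vertices send at least $D$ natural free arcs into $X_j$.
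\end{enumerate}
\end{defn}

Given a decomposition into spanning trees, a \emph{leaf arc} is a natural arc whose tail is a leaf of the tree containing it. If we do not ask for rainbow trees, then nearly every edge can be made a leaf arc.

\begin{lemma}\label{lem-leaves}
The union of any $g$ of the trees $B_c$ has a decomposition into $g$ spanning trees in which all but at most $n^{1.89}$ edges are leaf arcs.
\end{lemma}

We will deduce the next lemma from Lemma~\ref{lem-leaves} and Theorem~\ref{glynn}.

\begin{lemma}\label{lem-skeleton}
$G$ has a good skeleton.
\end{lemma}

Our last lemma says that no further obstacle remains.

\begin{lemma}\label{lem-complete}
The trees of any good skeleton can be extended to $n$ edge-disjoint rainbow spanning trees of $G$.
\end{lemma}

As $G$ has $n^2$ edges, Lemmas~\ref{lem-skeleton} and~\ref{lem-complete} give Theorem~\ref{main}. It remains to prove the three lemmas.

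\section{Spanning trees with many leaves}\label{sec-leaves}
We will cover most of the edges with star forests, and insert the others using augmenting paths. As in Cunningham's analysis of matroid partitioning~\cite{Cun}, the paths are short when many edges are uncovered. The bound on the multiplicities gives the following stronger estimate.

\begin{prop}\label{augment}
Let $H$ be the union of $g$ of the trees $B_c$, and let $F_1,\ldots,F_g$ be edge-disjoint forests in $H$, on the vertex set $V$, which leave exactly $u\ge1$ edges of $H$ uncovered. Then, by making $O(n\log n\sqrt{D/u})$ insertions into the forests, and fewer deletions, we can obtain edge-disjoint forests leaving $u-1$ edges uncovered.
\end{prop}
\begin{proof}
Call an edge \emph{insertable} if its ends lie in different components of some $F_i$. Let $S_0$ be the set of uncovered edges. If $S_t$ has no insertable edge, form $S_{t+1}$ by adding to $S_t$, for each $e\in S_t$ and each $i$, the edges of the path in $F_i$ between the ends of $e$. If $S_t$ is the first of these sets to contain an insertable edge, then the shortest augmenting path step of Edmonds' matroid partition algorithm covers one more edge using $t+1$ insertions and $t$ deletions (see~\cite[Section~42.3]{Sch}). We need therefore only bound this $t$.

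Suppose that $S_{t+1}$ is defined and has no insertable edge. Let $A_t$ be the set of vertices whose component in $(V,S_{t+2})$ is at least twice as large as their component in $(V,S_t)$. We claim that $A_t$ spans at least $u$ edges of $H$.

Let $Q_1$ be a component of $(V,S_{t+1})$ which is not contained in $A_t$, and let $Q_2$ be the component of $(V,S_{t+2})$ containing it. Then, $Q_1$ contains a component $Q_0$ of $(V,S_t)$ with $|Q_0|>|Q_2|/2$. Hence, $Q_2\setminus Q_0\subseteq A_t$, and different choices of $Q_1$ give different sets $Q_2$. Let $F_i[Q_1]$ have $d_i+1$ components. As $H[Q_1]$ has at most $g(|Q_1|-1)$ edges, at most $\sum_i d_i$ of them are uncovered. By the definition of $S_{t+1}$ and $S_{t+2}$, the set $Q_0$ lies in one component of $F_i[Q_1]$, and $Q_1$ lies in one component of $F_i[Q_2]$. Thus, each of the $d_i$ components of $F_i[Q_1]$ avoiding $Q_0$ sends an edge of $F_i$ to $Q_2\setminus Q_1$. This gives $\sum_i d_i$ covered edges inside $A_t\cap Q_2$. Any uncovered edge lying in no such $Q_1$ is itself inside $A_t$, so the claim follows.

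The claim gives $|A_t|\ge\sqrt{u/D}$. Each vertex lies in $A_t$ for at most $\log_2(n+1)$ values of $t$ of each parity. Therefore, there are at most $2(n+1)\log_2(n+1)\sqrt{D/u}$ values of $t$ as above.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-leaves}]
Let $H$ be the union of the $g$ trees, with every edge directed naturally, and let $k=\lceil n^{1/4}\rceil$. By McDiarmid's inequality, applied to a random partition, we can partition $V$ into $V_1,\ldots,V_k$ so that each vertex sends at most $g/k+D\sqrt n\log n$ arcs of $H$ into each part. Start with $g$ empty forests, and allocate $\lfloor g/k\rfloor$ of them to each part. For each $s$ and each $v\notin V_s$, put as many arcs from $v$ to $V_s$ as possible into the forests allocated to $V_s$, with at most one in each forest. This gives star forests in which every tail is a leaf. At most $n^{0.76}$ arcs from each vertex are uncovered.

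Now, apply Proposition~\ref{augment} until every edge is covered, at which point each forest is a spanning tree. The total number of insertions is
\[
O\Big(n\log n\sum_{u\le n^{1.76}}\sqrt{D/u}\Big)=O(n^{1.88}\sqrt D\log n).
\]
An arc of a star forest ends as a leaf arc unless it is deleted, or an edge at its tail is inserted into its forest. Each deletion affects at most one such arc and each insertion at most two, which proves the lemma.
\end{proof}

\section{Finding a good skeleton}\label{sec-skeleton}
We need two preliminary results. A \emph{route} from $v$ to $x$ is a pair of arcs $vu,ux$ with different colours, and $u$ is its \emph{middle vertex}.

\begin{prop}\label{route}
Let $A$ be a set of arcs, let $X\subseteq V$ have size $D^2$, and let $v\notin X$. Suppose that $A$ has at least $n/\log^3n$ arcs $vu$ such that $u$ sends two arcs of $A$ with different colours into $X$. Then, there is some $x\in X$ with the following property. For every set $Z$ of at most $n/D^5$ vertices and colours, $A$ contains a route from $v$ to $x$ whose middle vertex and colours are not in $Z$.
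\end{prop}
\begin{proof}
There are at least $n/(D\log^3n)$ routes from $v$ into $X$ with distinct middle vertices. At least $n/(D^3\log^3n)$ of them end at the same vertex $x$, and each element of $Z$ rules out at most $2D$ of these.
\end{proof}

The next lemma mixes trees which need not have the same vertex set. Its proof is a variant of the determinant identities of Huang and Rota~\cite{HR} and Onn~\cite{Onn}. Coefficients of powers of the determinant are used in a related way in~\cite{Gly,Erc}.

\begin{lemma}\label{mix}
Let $r\ge1$ and $k\ge2r$, and let $U$ be a set of $r+1$ vertices containing $\rho$. Let $P_1,\ldots,P_k$ be edge-disjoint trees which each contain $U$, and let $\psi:\bigcup_iV(P_i)\to U$ be the identity on $U$. Then, there are sets $F_i\subseteq E(P_i)$ and a partition of $\bigcup_iF_i$ into sets $F'_1,\ldots,F'_k$ of size $r$ such that
\begin{enumerate}[label=\emph{(\roman*)}]
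\item each component of $P_i-F_i$ contains exactly one vertex of $U$,
\item $|F_i\cap F'_j|\le1$ for all $i$ and $j$, and
\item for each $j$, the pairs $\psi(u)\psi(v)$ with $uv\in F'_j$ form a spanning tree on $U$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $M=(z_{ij})$ be a $k\times k$ matrix of variables, and choose a prime $p$ with $r<p\le2r$. Applying Theorem~\ref{glynn} to a circulant $0$--$1$ matrix shows that $(\det M)^{p-1}$ contains a squarefree monomial. Hence, so does its divisor $(\det M)^r$.

Work in $\mathbb{Q}^{U\setminus\{\rho\}}$, with standard basis $(\one_x)$, and set $\one_\rho=0$. For an edge $e=uv$ of $P_i$, where $v$ is nearer to $\rho$ in $P_i$, let $\alpha_e=\one_{\psi(u)}-\one_{\psi(v)}$. Let $\beta_e$ be the sum of $\one_x$ over those $x\in U$ whose path to $\rho$ in $P_i$ uses $e$. The vectors $\alpha_e$ along this path sum to $\one_x$, so $\sum_{e\in P_i}\alpha_e\beta_e^{T}=I_r$. Writing $f_1,\ldots,f_k$ for the standard basis of $\mathbb{Q}^k$, we obtain
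\[
(\det M)^r=\det(M^T\otimes I_r)=\det\Big(\sum_{i,j}\sum_{e\in P_i}z_{ij}\,(f_j\otimes\alpha_e)(f_i\otimes\beta_e)^T\Big).
\]
Expand the right-hand side by the Cauchy--Binet formula. As it contains a squarefree monomial, there are $kr$ triples $(i,j,e)$, with $e\in P_i$ and with distinct pairs $(i,j)$, for which both the vectors $f_j\otimes\alpha_e$ and the vectors $f_i\otimes\beta_e$ form a basis. In particular, their edges are distinct. Let $F_i$ be the set of edges in the triples with first entry $i$, and $F'_j$ the set of edges in those with second entry $j$. Then, (ii) holds. For each $j$, $\{\alpha_e:e\in F'_j\}$ is a basis, which gives (iii). For each $i$, $\{\beta_e:e\in F_i\}$ is a basis. If distinct $x,y\in U$ lay in the same component of $P_i-F_i$, this basis would be orthogonal to $\one_x-\one_y$, which is impossible. As $P_i-F_i$ has $r+1$ components, (i) follows.
\end{proof}

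\begin{proof}[Proof of Lemma~\ref{lem-skeleton}]
Apply Lemma~\ref{lem-leaves} separately to each residue class of colours modulo $D^{19}$. This decomposes $G$ into spanning trees $T_1,\ldots,T_n$, where $T_i$ uses only colours congruent to $i$, and where all but at most $n^{1.91}$ edges are leaf arcs. All but $O(n^{0.91})$ vertices are the tail of at least $n/2$ leaf arcs. Call these vertices \emph{rich}.

Partition $\{1,\ldots,n\}$ into intervals, called \emph{blocks}, with lengths between $D^{18}$ and $2D^{18}$. Choose disjoint sets $X_I\subseteq V\setminus\{\rho\}$ of size $D^2$, one for each block $I$, uniformly at random. The number of leaf arcs from a rich vertex into $X_I$ has mean at least $D^2/3$, and each sampled vertex contributes at most $D$. By Chernoff's bound, which also holds for sampling without replacement~\cite{Hoe}, this number is less than $D$ with probability $e^{-\Omega(D)}$. Fix a choice for which every rich vertex sends at least $D$ leaf arcs into every $X_I$, and write $X_i=X_I$ for $i\in I$.

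Let $P_i$ be the smallest subtree of $T_i$ containing $X_i\cup\{\rho\}$, and direct the other edges of $T_i$ towards $\rho$. This is a skeleton with $\sum_i|V(P_i)|=O(n^{1.91})$. Each leaf arc of $T_i$ whose tail is not in $X_i$ is a natural free arc. We modify this skeleton in three steps.

A free arc will only be put into a tree if it lies on a chosen route, or if its tail lies in a set $W$ of size $O(D^5)$ defined in Step~2. For each $i$, we choose at most $D^7$ routes, all ending in $X_i$. Call a vertex or colour \emph{overused} once it has been the middle vertex, or a colour, of at least $\sqrt n$ routes. There are always $O(D^7\sqrt n)$ of these. Whenever we apply Proposition~\ref{route}, $A$ will be the set of free arcs, and $Z$ will include everything overused and all colours on the earlier routes for the same block.

It follows that $O(D^2\sqrt n+D^{25})$ arcs into any $X_I$ ever lie on routes. Also, $|\bigcup_IX_I|\le n/D^{16}$. Therefore, at all times and for each block $I$,
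\begin{equation}\label{dom}
\text{all but $n/D^3$ vertices send at least $D$ natural free arcs into $X_I$.}
\end{equation}
In particular, Proposition~\ref{route} applies to $X_I$ and any $v\notin X_I$ which is the tail of at least $n/4$ free arcs.

\step{Step 1: Shrinking the trees.} During this step, every leaf of $P_i$ lies in $X_i\cup\{\rho\}$. Thus, $P_i$ splits into at most $2D^2$ paths whose interior vertices have degree $2$ and lie outside $X_i\cup\{\rho\}$. Let $\lambda=\lceil e(P_i)/D^6\rceil+2$. Call a vertex on one of these paths \emph{deep} in $P_i$ if it has distance at least $\lambda$ from both ends.

Suppose that $v$ is deep in $P_i$ and lies in at most $n/2$ trees. Let $R$ be the subpath of length $2\lambda$ centred at $v$. Choose a route from $v$ into $X_i$ with middle vertex outside $R$, and add it to $P_i$, stopping as soon as it returns to $P_i$. The resulting cycle contains one of the two halves of $R$. Remove the edges and interior vertices of this half, and make its edges into free arcs directed away from $v$. Then, repeatedly remove leaves outside $X_i\cup\{\rho\}$, directing the edge at each such leaf away from it. A vertex joining the tree loses one outgoing free arc, a vertex leaving it gains one, and the exchange at $v$ loses one and gains one. Thus, we still have a skeleton.

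This operation reduces $e(P_i)$ by at least $\lambda-2\ge e(P_i)/D^6$, so it can be performed at most $D^6\log n$ times on each tree. Perform it for as long as possible, and let $Q$ be the set of vertices which then lie in more than $n/2$ trees. Every deep vertex lies in $Q$. Hence, $e(P_i)\le e(P_i[Q])+4D^2\lambda$, and so
\begin{equation}\label{small}
e(P_i)\le2e(P_i[Q])+24D^2.
\end{equation}
Summing over $i$ gives $|Q|n/2\le\sum_i|V(P_i)|\le D|Q|^2+25D^2n$. As no tree has grown, $|Q|=O(n^{0.91})$, so that $D|Q|\le n/4$. Therefore, $|Q|\le100D^2$, and, by~\eqref{small}, each tree has $O(D^2)$ vertices.

\step{Step 2: Adding the popular vertices.} Let $W$ be the set of vertices whose degrees in $P_1,\ldots,P_n$ sum to at least $n/D^3$. Then, $\rho\in W$ and $|W|=O(D^5)$. We will put $W$ into every tree.

Let $W_1\subseteq W$ consist of the vertices in more than $2n/3$ trees. Suppose there is a free arc $vv'$ inside $W_1$. As $n/3>D|W_1|^2$, some tree contains $v$ and $v'$ but has no edge inside $W_1$. Add $vv'$ to this tree, remove the other edge at $v$ on the resulting cycle, and make that edge a free arc with tail $v$. Repeating this gives a skeleton with no free arc inside $W_1$.

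Now, process the vertices $v\in W$ in turn, starting with those in $W_1$. Assign the free arcs with tail $v$ bijectively to the trees missing $v$. Suppose that $vy$ is assigned to $P_i$. If $y\notin V(P_i)$, first add to $P_i$ a route from $y$ into $X_i$ with middle vertex outside $V(P_i)\cup W$. Then, add $vy$. To see that the route exists, note that $y$ is unprocessed, and hence, by the previous paragraph and our ordering, $y\notin W_1$. Thus, $y$ began with at least $n/3$ outgoing free arcs, and it has since lost $O(D|W|+\sqrt n)$.

We now have a skeleton in which each tree contains $W$ and has $O(D^5)$ vertices. The degrees of any vertex outside $W$ sum to at most $2n/D^3$. Each edge of $P_i$ comes from $T_i$, comes from a route for $P_i$, or meets $W$. Therefore, any one colour appears in at most $2+D|W|=O(D^6)$ trees of each block. Moreover, it appears on $O(D^5\cdot n/D^{19}+\sqrt n+D|W|)\le n/D^3$ edges of the trees in total.

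\step{Step 3: Making the trees rainbow.} Each tree shares a colour with $O(D^{11})$ others in its block. By the Hajnal--Szemer\'edi theorem, each block can be split into $D^{12}$ \emph{teams}, each with at least $D^6$ trees, so that no two trees in a team share a colour. We treat the teams one at a time.

Given a team in the block $I$, let $U=W\cup X_I$ and $r=|U|-1=O(D^5)$. For each vertex $v\notin U$ in a tree of the team, let $\psi(v)\in X_I$ be the vertex given by Proposition~\ref{route}. Apply Lemma~\ref{mix} to the team. For each $j$, and each vertex $v\notin U$ in an edge of $F'_j$, choose a route from $v$ to $\psi(v)$. In doing so, include in $Z$ all vertices and colours of the team's trees and of the routes already chosen for the team in this step. The routes then have new, distinct middle vertices, and so are edge-disjoint.

Let $P'_j$ consist of $U$, $F'_j$ and the routes chosen for $j$. Contracting the routes gives the spanning tree in Lemma~\ref{mix}(iii), so $P'_j$ is a tree. It has at most $5r+1\le D^6$ vertices, and it is rainbow by (ii). Replace the trees of the team by the trees $P'_j$, and, using (i), make the edges of each $P_i-F_i$ into free arcs directed towards $U$. A vertex outside $U$ gains one outgoing free arc for each old tree containing it, and loses one for each new tree containing it. Thus, we still have a skeleton.

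A vertex outside $W$ lies in $P'_j$ only if it belongs to $X_I$, is a middle vertex, or lies in an edge of $F'_j$. Throughout this step, it is therefore in at most $2n/D^3+O(\sqrt n)\le n/D^2$ trees. This justifies our use of Proposition~\ref{route}.

Once every team has been treated, (G1) holds. Each colour has gained $O(\sqrt n)$ edges from routes, so (G2) holds. All but $O(n^{1.91}+D^7n)$ edges are natural free arcs, giving (G3). Finally, (G4) follows from~\eqref{dom}.
\end{proof}

\section{Rainbow spanning trees from a good skeleton}\label{sec-complete}
We will divide the trees into groups, and give the vertices random heights for each group. A vertex will usually be attached by an arc to a lower vertex, which prevents cycles. We first arrange that all the trees in a group lack the same vertices and the same colours (Lemma~\ref{uniform}). It is then enough to share the remaining arcs correctly among the groups (Lemma~\ref{share}), as K\H{o}nig's theorem can separate the trees in a group. This last idea is familiar from Hilton's amalgamations of Latin squares~\cite{Hil}.

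Fix a good skeleton, and let $W$ be the set of vertices lying in all of its trees. A \emph{line} is a colour or a vertex outside $W$. Each free arc lies on two lines, namely its tail and its colour. We build $n$ edge sets, called \emph{columns}, where column $j$ starts as $E(P_j)$. A line is \emph{used} in column $j$ if it is a vertex or colour of $P_j$, or if an arc on it has been placed in that column. We only place a free arc in a column in which both of its lines are unused. A free arc not yet placed is \emph{remaining}. As the skeleton is rainbow, the following always hold.
\begin{enumerate}[label=(C\arabic*)]
\item The number of remaining arcs on a line equals the number of columns in which it is unused.
\item Each column has equally many unused vertices and unused colours.
\end{enumerate}
By (G2), each line has between $n-n/D^2$ and $n$ free arcs. At most $D$ of these have any given head, and at most $D$ lie on any given second line.

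Let
\[
L=\lceil\log n\rceil,\qquad N=L^2D^{60},\qquad \delta=D^{-24},\qquad\gamma=L^{-1/2}.
\]
Divide the columns into $N$ \emph{groups}, where group $t$ has size $m_t\in\{\lfloor n/N\rfloor,\lceil n/N\rceil\}$. Give each group a \emph{type} in $\mathbb{Z}_L^2$, using every type equally often. A group \emph{touches} a line if the line is a vertex or colour of one of its trees $P_j$. A line is \emph{heavy} if it is touched by more than $D^{10}$ groups, or if it has fewer than $n-n/D^2$ natural free arcs. Otherwise, it is \emph{light}. A line is \emph{special} for $t$ if it is heavy or touched by $t$. By (G1) and (G3), there are at most $3n/D^2$ heavy lines, and at most $4n/D^2$ lines are special for any one group.

We now make three random choices, with independent randomness throughout.
\begin{itemize}
\item Give each line a uniformly random \emph{class} in $\mathbb{Z}_L$. For a group $t$ of type $(a,b)$, the \emph{home} lines are the vertices of class $a$ and the colours of class $b$. The \emph{near} lines are the vertices with class in $\{a-1,a,a+1,a+2\}$ and the colours with class in $\{b-1,b,b+1,b+2\}$.
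\item Call a vertex \emph{raised} in $t$ if it is special or near for $t$, or lies in $W$. Give each $v\in V$ a \emph{height} $h_t(v)$, which is uniform in $[0.9,1]$ if $v$ is raised in $t$, and uniform in $[0,1]$ otherwise.
\item \emph{Protect} each free arc lying on two light lines with probability $1/100$.
\end{itemize}
The \emph{floor} of $t$ is $A_t=\{v:h_t(v)<\delta\}$. A free arc $e=vu$ \emph{descends} in $t$ if $h_t(u)<h_t(v)$, and it \emph{descends from the top} if also $h_t(v)\ge0.9$. It is \emph{$t$-safe} if it is unprotected and $h_t(u)<0.9$, so that a $t$-safe arc with a raised tail descends. It is \emph{$t$-clean} if it is protected, it descends in $t$, and its colour is neither special nor near for $t$. If $e$ descends in $t$, set
\[
\omega^+(e,t)=\frac{1}{h_t(v)}\ \text{ when }h_t(v)\ge\gamma,\qquad
\omega^-(e,t)=\frac{1}{h_t(v)}\ \text{ when }\delta\le h_t(v)<\gamma.
\]
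In all other cases, these quantities are $0$.

\begin{prop}\label{random}
With high probability, the following hold for all groups $t,t'$.
\begin{enumerate}[label=\emph{(R\arabic*)}]
\item Each class has $(1+o(1))n/L$ vertices and $(1+o(1))n/L$ colours. Each line has $n/L+O(n/D^2)$ free arcs whose other line is in any given class, and at least $0.88n/L$ of these are $t$-safe.
\item Each vertex outside $W$ sends at least $n/(2L^2)$ unprotected free arcs with home colours of $t$ to home vertices of $t$. If a vertex sends at least $D$ natural free arcs into some $X_j$, then at least two of these are unprotected and have home colours of $t$.
\item $|A_t|\le2\delta n$, and each vertex lies in at most $2\delta N$ floors.
\item Consider the $N/L$ groups whose types have a given first coordinate, or a given second coordinate. A free arc whose tail is raised in all of them descends in at least $0.49N/L$ of them.
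\item A light vertex $v\notin A_t$ is the tail of $(1+o(1))h_t(v)n$ free arcs descending in $t$, and of at least $h_t(v)n/200$ arcs which are $t$-clean. If also $v\notin A_{t'}$, then at least $\delta^2n/200$ of the latter are $t'$-clean.
\item Each free arc $e$ with a light tail has $\sum_s\omega^-(e,s)=o(N)$ and $\sum_s\omega^+(e,s)\le(1+o(1))N$, where the sums are over all groups. The second sum is $(1+o(1))N$ if the head of $e$ is also a light line. Summing instead over the free arcs of any light colour, $\sum_e\omega^-(e,t)=o(n)$ and $\sum_e\omega^+(e,t)=(1+o(1))n$.
\item Any two free arcs with the same tail both descend from the top in $\Omega(N)$ groups. For any light colours $c,c'$, there are $\Omega(n)$ vertices whose natural arcs of colours $c$ and $c'$ are free and descend from the top in both $t$ and $t'$.
\end{enumerate}
\end{prop}
\begin{proof}
We first check the expectations. On any line, $O(n/D)$ free arcs have a head which is special for $t$ or in $W$, or have a special second line. Each line is near for $t$ with probability $4/L$. Also, each light vertex is raised in only $O(N/L)$ groups. An arc with an unraised head is $t$-safe with probability at least $0.99\cdot0.9>0.89$, and, given the height $h$ of its tail, it descends with probability $h$. An arc with a raised tail descends with probability at least $1/2$. These facts give the expectations in (R1)--(R5), where in (R5) we condition on the class and heights of $v$.

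For (R6), if neither end of $e$ is raised in $t$, then $\mathbb{E}\,\omega^+(e,t)=1-\gamma$ and $\mathbb{E}\,\omega^-(e,t)\le\gamma$. If some end is raised, then $\omega^-(e,t)=0$ and $\omega^+(e,t)\le10/9$. If only the head is raised, then $\mathbb{E}\,\omega^+(e,t)\le1/9$. For (R7), any height is above $0.95$ with probability at least $1/20$, and below $0.95$ with probability at least $1/2$.

For concentration, regard each height as a function of the class of its vertex and an independent uniform variable. Each sum over lines or arcs above depends on $O(n)$ independent variables, each with effect $O(D/\delta)$. By McDiarmid's inequality, its deviation is at most $n^{0.6}$. In the second part of (R2), we instead consider just $D$ of the arcs, which have distinct colours. The mean is then at least $0.99D/L$ and the deviation is $O(\sqrt D\log n)$. Given the classes, each sum over groups has independent terms. Its deviation is at most $\sqrt N\log n$, or $\delta^{-1}\sqrt N\log n=o(N)$ in (R6). All these errors are small enough, and we take a union bound over polynomially many events.
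\end{proof}

Fix an outcome satisfying (R1)--(R7). We next make the columns in each group alike.

\begin{lemma}\label{uniform}
We can place unprotected free arcs in the columns so that the following hold for each group $t$.
\begin{enumerate}[label=\emph{(\roman*)}]
\item In each column $j$ of $t$, some of the placed arcs extend $P_j$ to a tree $P'_j$, and all the others descend in $t$.
\item Each line is used in all of the columns of $t$ or in none of them. In the latter case, call it \emph{active} in $t$.
\item No special line for $t$, and no vertex of $A_t$, is active in $t$. Every other line which is not active in $t$ is near for $t$.
\end{enumerate}
\end{lemma}
\begin{proof}
In Steps~1 and~2, we place $O(\delta n)$ arcs in each column. Call a line \emph{overused} once at least $\sqrt\delta n$ of its arcs have been placed. During these steps, there are $O(\sqrt\delta n)=O(n/D^{12})$ overused lines.

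\step{Step 1: The floor.} For each column $j$, in a group $t$ say, and each $v\in A_t$, add a route from $v$ into $X_j$. We use unprotected remaining arcs, and require the middle vertex and both colours to be home lines of $t$ which are unused in column $j$ and not overused. Note that $v$ is unused, as it is not raised.

By (R3), $v$ has lost $O(\sqrt\delta n)$ arcs. At most $2D^{20}$ of the sets $X_{j'}$ meet $X_j$, so the number of arcs into $X_j$ placed so far is $O(D^2\sqrt\delta n+D^{20}\delta n)\le n/D^2$. By (G4) and (R2), the hypothesis of Proposition~\ref{route} therefore holds, with $n/(2L^2)-O(n/D)$ suitable arcs from $v$, and the route exists. These routes extend $P_j$ to a tree $P'_j$.

\step{Step 2: Light special lines.} For each column $j$, in a group $t$ say, and each unused light special line $\ell$ for $t$, place a $t$-safe remaining arc on $\ell$ in column $j$. We require its other line to be a home line which is unused in the column and not overused. There are at most $2D^6m_t\le\delta n$ such lines $\ell$ for each column, and each line is treated for at most $D^{10}\lceil n/N\rceil\le\delta n$ columns. Thus, only $O(D\sqrt\delta n)$ of the $0.88n/L$ arcs given by (R1) are ruled out. The tail of the chosen arc is special or a home line, so the arc descends.

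\step{Step 3: Heavy lines.} We treat the heavy lines one at a time, placing all of their remaining arcs. Any line has at most $3n/D$ free arcs whose other line is heavy. Hence, throughout this step, each untreated line is used in $O(n/D)$ columns. Also, each column has $O(n/D^2)$ used lines.

Let $\ell$ be the next heavy line. For $1\le i\le L$, let $J_i$ be the set of columns in which $\ell$ is unused and whose group has $i$ as its home class of colours (if $\ell$ is a vertex) or of vertices (if $\ell$ is a colour). Both $|J_i|$ and the number of remaining arcs on $\ell$ whose other line has class $i$ are $n/L+O(n/D)$. List the remaining arcs on $\ell$ in order of this class. By (C1), we can cut the list into consecutive segments $E_1,\ldots,E_L$ with $|E_i|=|J_i|$. As $Ln/D=o(n/L)$, the segment $E_i$ contains all but $o(n/L)$ of the free arcs on $\ell$ for class $i$, and involves only the classes $i-1$, $i$ and $i+1$. In particular, the tails of its arcs are raised in all of the groups defining $J_i$.

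Join $e\in E_i$ to $j\in J_i$ if $e$ descends in the group of $j$ and its other line is unused in column $j$. By (R1), each column has degree at least $(0.88-o(1))n/L$. The other line of a remaining arc is untreated, so, by (R4), each arc has degree at least $(0.49-o(1))n/L$. Thus, there is a perfect matching between $E_i$ and $J_i$, and we place the arcs accordingly.

\step{Step 4: Near lines.} For a group $t$ of type $(a,b)$, let $S_t$ consist of its special lines, its floor, the vertices of classes $a-1,a,a+1$ and the colours of classes $b-1,b,b+1$. It contains every line used in a column of $t$. By (R1) and (R3), we can add to $S_t$ either $o(n/L)$ vertices of class $a+2$ or $o(n/L)$ colours of class $b+2$, so that the lines outside $S_t$ comprise equally many vertices and colours.

Take the columns in turn, and let $j$ be a column of $t$. By (C2), $S_t$ has equally many unused vertices and unused colours, and there are $(3+o(1))n/L$ of each. They are all light and near. Consider the bipartite graph between them formed by the remaining natural $t$-safe arcs, which has no multiple edges. By (R1), each of these lines has at least $2.64n/L$ free $t$-safe arcs whose other line lies in one of the three relevant classes. Of these, $O(n/D)$ are not natural, have their other line used in column $j$, or were placed in Steps~1--3. If one was placed earlier in Step~4, then this was in a group whose type differs from $(a,b)$ by at most $3$ in each coordinate. Such groups have $O(n/L^2)$ columns in total, each taking at most one arc on the line. Therefore, the graph has minimum degree at least $2.6n/L$, and so has a perfect matching. Place this matching in column $j$. Its arcs descend, as their tails are raised.

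The lines used in each column of $t$ are now exactly those in $S_t$, as required.
\end{proof}

Place arcs as in Lemma~\ref{uniform}. To share out the rest, we first find a fractional solution by local corrections, in the spirit of~\cite{BKLMO}, and then round it.

\begin{lemma}\label{share}
The remaining arcs can be assigned to the groups so that each arc assigned to $t$ descends in $t$ and lies on two lines active in $t$, and each line active in $t$ lies on exactly $m_t$ arcs assigned to $t$.
\end{lemma}
\begin{proof}
By (C1), the number of remaining arcs on a line is the sum of $m_t$ over the groups in which it is active. Heavy lines are never active. Each light line is active in all but $O(N/L)$ groups, and so has lost $O(n/L)$ arcs. In each group, all but $O(n/L)$ lines are active. All but $n/D^2$ free arcs on a light line are natural, so only $O(n/L)$ of them have their other line inactive in any given group.

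Say that a remaining arc with tail $v$ is \emph{available} for $t$ if it descends in $t$, both of its lines are active in $t$, and either $h_t(v)\ge\gamma$ or the arc is protected. Call $(c,c',t,t')$ a \emph{rectangle} if the colours $c$ and $c'$ are active in both $t$ and $t'$. By (R7), we have the following.
\begin{enumerate}[label=(\alph*)]
\item Any two remaining arcs with the same tail are both available for $\Omega(N)$ groups.
\item For each rectangle, there are $\Omega(n)$ vertices whose natural arcs of colours $c$ and $c'$ are both available for both $t$ and $t'$.
\end{enumerate}

\step{Step 1: Approximate weights.} For a vertex $v$ active in $t$, let $d_t(v)$ be the number of arcs with tail $v$ available for $t$. As $1/L=o(\gamma)$, (R5) gives $d_t(v)=(1+o(1))h_t(v)n$ if $h_t(v)\ge\gamma$. Every $t$-clean arc from $v$ is available, so $d_t(v)\ge h_t(v)n/200$ in any case. Set $w(e,t)=m_t/d_t(v)$ for each arc $e$ from $v$ available for $t$, and set all other weights to $0$. Each positive weight is at least $(1-o(1))/N$, and each active vertex has total weight exactly $m_t$ in group $t$.

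If $e$ is available for $t$, then $Nw(e,t)=(1+o(1))\omega^+(e,t)+O(\omega^-(e,t))$. As $\omega^+\le1/\gamma$, omitting an $O(1/L)$ proportion of the terms has a negligible effect on the sums in (R6). Thus, each active colour has total weight $(1+o(1))m_t$ in group $t$. Furthermore, $s(e):=\sum_tw(e,t)$ is at most $1+o(1)$ for each remaining arc $e$, and equals $1+o(1)$ unless the head of $e$ is heavy or in $W$. There are $O(n/D)$ of these exceptional arcs on each line.

\step{Step 2: Exact weights.} Consider a light vertex with $d$ remaining arcs. Their values $s(e)$ sum to $d$. For each ordered pair $(e,e')$ of these arcs, transfer the (possibly negative) weight $(1-s(e))/d$ from $e'$ to $e$, spread equally over the groups given by (a). Afterwards, each arc has total weight $1$, and the vertex totals are unchanged. Each weight changes by $o(1/N)$, except that those of exceptional arcs may increase by $O(1/N)$. After doing this for every light vertex, the colour totals are still $(1+o(1))m_t$.

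For a colour $c$ active in $t$, let $f(c,t)$ be $m_t$ minus its total weight in $t$, and let $f(c,t)=0$ otherwise. Then, $\|f\|_\infty=o(n/N)$. By (C1) and (C2), the rows and columns of the matrix $f$ sum to $0$. Writing $\chi_{cc'tt'}=(\one_c-\one_{c'})\otimes(\one_t-\one_{t'})$, we therefore have
\[
f=\frac1{nN}\sum_{c,c',t,t'}f(c,t)\,\chi_{cc'tt'}.
\]
Let $f'$ be obtained from $f$ by subtracting the terms indexed by rectangles. Like $f$, it is supported on active pairs and has zero row and column sums. An active pair is a corner of only $O(nN/L)$ quadruples which are not rectangles, so $\|f'\|_\infty\le\|f\|_\infty/2$. Iterating, we can write $f$ as a linear combination of the matrices $\chi_{cc'tt'}$ of rectangles, with coefficients of absolute value at most $2\|f\|_\infty/(nN)$.

For a rectangle with coefficient $\lambda$, spread the following change equally over the vertices given by (b). Move weight $\lambda$ on their natural arcs of colour $c$ from $t'$ to $t$, and weight $\lambda$ on their natural arcs of colour $c'$ from $t$ to $t'$. This preserves the arc and vertex totals, and adds $\lambda\chi_{cc'tt'}$ to the colour totals. Over all rectangles, each weight changes by $O(\|f\|_\infty/n)=o(1/N)$. Now, each arc has total weight $1$, each active line has total weight $m_t$ in $t$, and $w(e,t)\ge1/(2N)$ whenever $e$ is available for $t$. All other weights are $0$.

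\step{Step 3: Rounding.} Assign each remaining arc $e$ independently to a group, choosing $t$ with probability $w(e,t)$. The \emph{error} of an active line in $t$ is the number of its arcs assigned to $t$, minus $m_t$. The errors of each line sum to $0$. Note that $N\le n^{0.061}$ and $\delta^2\ge n^{-0.048}$. By (R5), (b) and McDiarmid's inequality, we can fix an outcome with the following properties.
\begin{itemize}
\item Every error has absolute value at most $n^{0.6}$.
\item A vertex active in both $t$ and $t'$ is the tail of at least $n^{0.89}$ arcs which are assigned to $t$ and available for $t'$.
\item For each rectangle with $c\ne c'$ and $t\ne t'$, at least $n^{0.87}$ of the vertices in (b) have their natural arc of colour $c$ assigned to $t$, and that of colour $c'$ assigned to $t'$.
\end{itemize}
We remove the errors by moving arcs between groups, moving no arc twice.

While some vertex has a positive error in a group $t$ and a negative error in a group $t'$, move one of its arcs from $t$ to $t'$. Choose an arc available for $t'$ whose colour has had fewer than $n^{0.8}$ arcs moved. There are at most $n^{0.67}$ moves for each vertex, so at most $n^{0.87}$ colours are excluded. As $Dn^{0.87}+n^{0.67}<n^{0.89}$, a suitable arc always exists. Afterwards, all vertex errors are $0$, and so the colour errors in each group sum to $0$. The absolute errors of each colour sum to at most $3n^{0.8}$.

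While some error is non-zero, we can find colours $c,c'$ and groups $t,t',t''$ such that the errors at $(c,t)$ and $(c',t')$ are positive, and those at $(c,t')$ and $(c',t'')$ are negative. Choose a third colour $c^*$, active in $t$, $t'$ and $t''$, which has played this role fewer than $n^{0.85}$ times. Using the third property above, exchange an arc of colour $c$ in $t$ with an arc of colour $c^*$ in $t'$ having the same tail. Similarly, exchange an arc of colour $c'$ in $t'$ with one of colour $c^*$ in $t''$. The vertex errors remain $0$. The total absolute errors of $c$ and $c'$ each fall by $2$, and that of $c^*$ rises by at most $2$. Thus, there are at most $2n^{1.8}$ rounds, so at most $2n^{0.95}$ colours reach the limit and $c^*$ can always be chosen. Each colour has $O(n^{0.85})$ arcs moved in total, so the exchanges are always possible. When this process stops, every error is $0$.
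\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-complete}]
Apply Lemmas~\ref{uniform} and~\ref{share}. The arcs assigned to a group $t$ form an $m_t$-regular bipartite multigraph between its active vertices and its active colours. By K\H{o}nig's theorem, it decomposes into $m_t$ perfect matchings. Place one of these in each column of $t$.

Each column $j$ now has exactly one edge of each of the $n$ colours. It contains the tree $P'_j$, and every vertex outside $P'_j$ is the tail of a descending arc in the column. Following these arcs from any vertex, the height strictly decreases until we reach $P'_j$. Thus, the column is a connected graph with $n$ edges on $n+1$ vertices, and so it is a rainbow spanning tree containing $P_j$.
\end{proof}

\end{document}
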